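\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Ergodic squares and products with the inverse]{A short proof that $T\times T$ can be ergodic when $T\times T^{-1}$ is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clancy, Friedberg, Kasmalkar, Loh, P\u{a}durariu, Silva and Vasudevan that there are rank-one infinite measure-preserving transformations $T$ with $T\times T$ ergodic and $T\times T^{-1}$ not ergodic. It is enough to let each height set be an arithmetic progression together with two points. The proof also applies to every transformation in the original class. With other height sets it gives an example all of whose cartesian powers are ergodic, which answers a question of Bergelson.
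\end{abstract}

\maketitle

\section{Introduction}

If an invertible finite measure-preserving transformation $T$ has ergodic cartesian square, then every finite product of nonzero powers of $T$ is ergodic. In infinite measure these products can behave differently from one another. Kakutani and Parry \cite{KP} found Markov shifts whose cartesian powers are ergodic up to a prescribed order and no further, and others of {\bf infinite ergodic index}, meaning that all cartesian powers are ergodic. Adams, Friedman and Silva \cite{AFS} showed that a rank-one transformation of infinite ergodic index can have $T\times T^2$ not conservative. This led Bergelson to ask whether $T\times T^{-1}$ can fail to be ergodic when $T$ has infinite ergodic index \cite[Problem 10]{Da08}. Clancy, Friedberg, Kasmalkar, Loh, P\u{a}durariu, Silva and Vasudevan \cite[Theorem 5.2]{CFK} gave a class of rank-one transformations with $T\times T$ ergodic and $T\times T^{-1}$ not ergodic. Danilenko \cite[Theorem 0.3]{Da16} extended this to abelian group actions, and his is the simplest earlier proof that we know. Bergelson's question itself is recorded as open in \cite{LSA}, and we know of no later solution.

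In this paper we prove the theorem of \cite{CFK} with a simpler example (Theorem~\ref{T:main}) and a shorter argument, which also covers the whole original class under the original hypothesis (Theorem~\ref{T:class}). Two parts of the earlier proofs become unnecessary. First, both use height sets in which most pairs are determined by their approximate sum, so one must produce such sets and control all approximate solutions of $a+b=a'+b'$ in them. Our height sets consist of a progression and two points, and their sums can be read off directly. Second, both prove ergodicity by realizing every displacement of one coordinate relative to the other: in \cite{CFK} by combining many stages, and in \cite{Da16} by building every displacement into the construction. We need only the displacement $\pm1$, without control of its sign. The proof relies on nothing beyond the Lebesgue density theorem and the Borel--Cantelli lemma, and it is complete at the end of Section~\ref{S:main}.

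The last two sections give further applications of the same tools. We recover the result of \cite{CFK} that $T^n\times T^{-n}$ is conservative for rank-one $T$ (Theorem~\ref{T:cons}), and we answer Bergelson's question by an explicit rank-one example (Theorem~\ref{T:berg}).

Several ideas come from earlier work. The reflection in Lemma~\ref{L:reflect}, the leading-term estimate in Proposition~\ref{P:nonerg} and the exchange of digits in Theorem~\ref{T:cons} are from \cite{CFK}. Sets like the set $Z$ of Proposition~\ref{P:nonerg} appear in Adams and Silva \cite{AS} and in \cite{Da16}. To obtain finite ergodic index, those two papers also use progressions with a few exceptional points, governed by one divergent and one convergent series. Changing the first suitable digit, as in Lemma~\ref{L:switch}, is a device used in \cite{Da16}, and Proposition~\ref{P:erg} is a form of the essential value argument for cocycles \cite{Sch}.

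We now fix notation. An invertible measure-preserving transformation is {\bf ergodic} if each invariant set is null or conull, and {\bf conservative} if each set of positive measure meets one of its nonzero iterates. A set of integers is {\bf $M$-separated} if its distinct elements differ by at least $M$.

A {\bf rank-one} transformation is built from {\bf columns} $C_0,C_1,\dots$. The column $C_k$ is a stack of $h_k$ disjoint intervals of equal length, its {\bf levels}, at heights $0,\dots,h_k-1$, and $C_0=[0,1)$. To continue from $C_k$, choose a finite $h_k$-separated {\bf height set} $H_k\subset\Z$ with $\min H_k=0$ and $|H_k|\ge2$, and an integer $h_{k+1}\ge h_k+\max H_k$. Cut $C_k$ into $|H_k|$ copies of equal width, place their bases at the heights in $H_k$, and fill the remaining heights of $C_{k+1}$ with new intervals. Let $X\subset\R$ be the union of all levels, with Lebesgue measure $\mu$. The map $T$ translates each level onto the one above it, and is invertible once a null set is discarded. Put
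\[
m_k=1+\max H_0+\dots+\max H_{k-1}.
\]
Then $m_k\le h_k$. In our examples we take $h_{k+1}=h_k+\max H_k$, so that $m_k=h_k$. If every $H_k$ is $2m_k$-separated, then $m_{k+1}\ge(2|H_k|-1)m_k\ge\frac32|H_k|m_k$, and the measure is infinite because
\begin{equation}\label{E:infinite}
\mu(C_k)\ge\frac{m_k}{|H_0|\cdots|H_{k-1}|}\ge\Big(\frac32\Big)^k.
\end{equation}

For $x\in C_k$, let $\ell_k(x)$ be its height in $C_k$, and call $x_k=\ell_{k+1}(x)-\ell_k(x)\in H_k$ its $k$th {\bf digit}. Three facts are immediate from the construction. On any level of $C_n$, the digits $x_n,x_{n+1},\dots$ are independent and uniformly distributed. For $x\in C_k$ and $b\in H_k$, the point $T^{b-x_k}x$ lies in the same level of $C_k$ as $x$ and has $k$th digit $b$. Finally, for given $x$ and $t$ we have $\ell_n(T^tx)=\ell_n(x)+t$ for all large $n$.

\section{Preliminaries}\label{S:prelim}

In this section $T$ is any rank-one transformation. We write $T^{(d)}$ for its $d$-fold cartesian power, and $T^v=T^{v_1}\times\dots\times T^{v_d}$ for $v\in\Z^d$. The $k$th digit $z_k\in H_k^d$ of a point $z\in C_k^d$ is taken coordinatewise, and $\P$ denotes the uniform probability on $H_k^d$. An {\bf $n$-box} is a product of $d$ levels of $C_n$. By the Lebesgue density theorem, every set of positive measure in $X^d$ fills more than half of some box.

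\begin{lemma}\label{L:switch}
For each $k$ let $\phi_k$ be a permutation of a set $W_k\subset H_k^d$, and suppose that $\sum_k\P(W_k)=\infty$. Then every $D\subset X^d$ of positive measure contains points $z$ and $T^{\phi_k(a)-a}z$, for some $k$ and some $a\in W_k$.
\end{lemma}

\begin{proof}
Let $D$ fill more than half of the $n$-box $R$. By the Borel--Cantelli lemma, almost every $z\in R$ has a least index $k\ge n$ with $z_k\in W_k$. Set $\sigma z=T^{\phi_k(z_k)-z_k}z$. This point lies in $R$, has the same digits as $z$ in places $n,\dots,k-1$, and has $k$th digit $\phi_k(z_k)\in W_k$. So for each $k$, the map $\sigma$ permutes by translations the $(k+1)$-boxes in $R$ on which the least index is $k$. Hence $\sigma$ preserves the measure on $R$, and $D\cap R$ must meet $\sigma^{-1}(D\cap R)$.
\end{proof}

\begin{definition}
A set $W\subset\Z^d$ is {\bf matchable} if it can be partitioned into pairs $\{a,b\}$ with $b-a=(t+1,t,\dots,t)$, where the integer $t$ may depend on the pair.
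\end{definition}

\begin{prop}\label{P:erg}
If there are matchable sets $W_k\subset H_k^d$ with $\sum_k\P(W_k)=\infty$, then $T^{(d)}$ is ergodic.
\end{prop}

\begin{proof}
Let $E$ be $T^{(d)}$-invariant and let $V=T\times\id\times\dots\times\id$. The set $D=E\setminus VE$ is $T^{(d)}$-invariant and disjoint from $VD$. It therefore contains no two points $z$ and $T^{(t\pm1,t,\dots,t)}z$. By Lemma~\ref{L:switch}, with $\phi_k$ exchanging the members of each pair, $D$ is null. The same argument applies to $E^c$, so $VE=E$ up to a null set.

By the symmetry of $T^{(d)}$ in its coordinates, $E$ is then invariant under every $T^v$, up to null sets. Thus $E$ fills the same proportion of every $n$-box. This proportion does not depend on $n$, since an $n$-box is a union of $(n+1)$-boxes. So one of $E$ and $E^c$ fills at most half of every box, and is null.
\end{proof}

\begin{prop}\label{P:nonerg}
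Suppose that there are sets $G_k\subset H_k^2$ such that $\prod_k\P(G_k)>0$ and $\{a+b:(a,b)\in G_k\}$ is $2m_k$-separated for every $k$. Then $T\times T^{-1}$ is not ergodic.
\end{prop}

\begin{proof}
The set $Z=\{(x,y)\in C_0^2:(x_k,y_k)\in G_k\text{ for all }k\}$ has measure $\prod_k\P(G_k)>0$. If $T\times T^{-1}$ were ergodic, some iterate of $Z$ would meet $(T\times\id)Z$, say $(T^tx,T^{-t}y)=(Tx',y')$ with $(x,y),(x',y')\in Z$. Adding the heights of the two coordinates in $C_n$, for large $n$, gives
\[
\sum_{k<n}\delta_k=1,\qquad\text{where }\delta_k=(x_k+y_k)-(x'_k+y'_k).
\]
Take the largest $k<n$ with $\delta_k\ne0$. Then $|\delta_k|\ge2m_k$, while $\sum_{j<k}|\delta_j|\le2\sum_{j<k}\max H_j=2m_k-2$. So the sum has absolute value at least $2$, a contradiction.
\end{proof}

\section{Combinatorics}\label{S:comb}

We need height sets with a large matchable set of pairs, in which most pairs have well separated sums. The next two lemmas supply them.

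\begin{lemma}\label{L:reflect}
Let $A,B\subset\Z$ be disjoint, with $c-1-A=A$ and $c-B=B$ for some integer $c$. Then $(A\times B)\cup(B\times A)$ is matchable.
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto(c-b,\,c-1-a)$ is a bijection from $A\times B$ to $B\times A$, and it adds $(t+1,t)$ with $t=c-1-a-b$.
\end{proof}

\begin{lemma}\label{L:set}
For positive integers $q$ and $M$, let $c=(3q-1)M+1$ and
\[
A=\{qM,(q+1)M,\dots,(2q-1)M\},\qquad B=\{0,c\}.
\]
Then $A$ and $B$ satisfy the hypothesis of Lemma~\ref{L:reflect}, and the sets $H(q,M):=A\cup B$ and $A+H(q,M)$ are $M$-separated.
\end{lemma}

\begin{proof}
The endpoints of the progression $A$ add up to $c-1$, and their distances from $B$ are $qM$ and $qM+1$. This proves all but the last claim. The elements of $A$ and of $A+A$ have the form $jM$ with $j\le4q-2$, and those of $A+c$ have the form $jM+1$ with $j\ge4q-1$.
\end{proof}

\section{An ergodic $T\times T$ with non-ergodic $T\times T^{-1}$}\label{S:main}

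We now apply the two propositions, first to the sets of Lemma~\ref{L:set} and then to the height sets of \cite{CFK}.

\begin{theorem}\label{T:main}
Let $q_k$ be positive integers with $\sum_k1/q_k=\infty$ and $\sum_k1/q_k^2<\infty$, for instance $q_k=k+1$. Let $T$ be the rank-one transformation with height sets $H_k=H(q_k,2h_k)$. Then $\mu(X)=\infty$, $T\times T$ is ergodic, and $T\times T^{-1}$ is not ergodic.
\end{theorem}

\begin{proof}
The measure is infinite by \eqref{E:infinite}. Write $H_k=A_k\cup B_k$ as in Lemma~\ref{L:set}, and put
\[
W_k=(A_k\times B_k)\cup(B_k\times A_k),\qquad G_k=H_k^2\setminus B_k^2.
\]
The set $W_k$ is matchable and $\P(W_k)=4q_k/(q_k+2)^2$ is not summable, so $T\times T$ is ergodic by Proposition~\ref{P:erg}. The sums of the pairs in $G_k$ form the $2h_k$-separated set $A_k+H_k$, and $\prod_k\P(G_k)=\prod_k\big(1-4/(q_k+2)^2\big)>0$. So $T\times T^{-1}$ is not ergodic by Proposition~\ref{P:nonerg}.
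\end{proof}

To state the theorem for the original class, we isolate the properties of its height sets that we use.

\begin{definition}
A {\bf $(\gamma,M)$-set} is a set $H\subset\Z$ partitioned into $2\gamma$ two-element sets, called {\bf pure pairs}, such that:
\begin{enumerate}
\item for some $c$, there are $\gamma$ pure pairs with sum $c-1$ and $\gamma$ with sum $c$;
\item if $a,b,a',b'\in H$ and $0<|a+b-a'-b'|<M$, then $\{a,b\}$ and $\{a',b'\}$ are pure pairs.
\end{enumerate}
\end{definition}

The transformations of \cite[Theorem 5.2]{CFK} have $(\gamma_k,M_k)$-sets as height sets, with $M_k\ge2m_k$; see Lemma 3.1, Remark 1 and Lemma 3.2 there. The next statement therefore contains that theorem.

\begin{theorem}\label{T:class}
Let $T$ be a rank-one transformation in which each $H_k$ is a $(\gamma_k,M_k)$-set with $M_k\ge2m_k$, and suppose that
\[
\prod_k\Big(1-\frac1{4\gamma_k}\Big)>0.
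\]
Then $\mu(X)=\infty$, $T\times T$ is ergodic, and $T\times T^{-1}$ is not ergodic.
\end{theorem}

\begin{proof}
Property (2) with $b=b'=a$ shows that $H_k$ is $M_k$-separated, so \eqref{E:infinite} applies. Lemma~\ref{L:reflect}, applied to the unions of the two kinds of pure pairs, gives a matchable $W_k$ with $\P(W_k)=1/2$. The set $G_k$ of those $(a,b)\in H_k^2$ for which $\{a,b\}$ is not a pure pair has $\P(G_k)=1-1/(4\gamma_k)$, and its sums are $M_k$-separated by property (2). Apply Propositions~\ref{P:erg} and~\ref{P:nonerg}.
\end{proof}

\begin{remark}
There is a $(\gamma,M)$-set for all positive integers $\gamma$ and $M$, so every sequence $(\gamma_k)$ occurs. Take the pure pairs $\{-5^iM,\,5^iM+\varepsilon_i\}$ for $1\le i\le2\gamma$, where $\varepsilon_i=0$ for $i\le\gamma$ and $\varepsilon_i=1$ otherwise. If $|a+b-a'-b'|<M$, then dropping the terms $\varepsilon_i$ leaves a multiple of $5M$ of absolute value less than $M+2$, which must be $0$. Base $5$ expansions with digits $-2,\dots,2$ are unique, so $\{a,b\}$ and $\{a',b'\}$ are either equal or both pure. Finally, translate the set to have minimum $0$.
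\end{remark}

\section{$T^n\times T^{-n}$ is conservative in rank one}\label{S:cons}

Lemma~\ref{L:switch} also gives the conservativity theorem of \cite[Section 4]{CFK}. In particular, all the non-ergodic products in this paper are conservative.

\begin{theorem}\label{T:cons}
If $T$ is rank-one and $n\ne0$, then $T^n\times T^{-n}$ is conservative.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:switch} with $W_k=\{(a,b)\in H_k^2:a\ne b\}$ and $\phi_k(a,b)=(b,a)$. Here $\P(W_k)\ge1/2$, and $\phi_k$ adds a vector $(t,-t)$ with $t\ne0$. Hence $T\times T^{-1}$ is conservative. Every nonzero power of an invertible conservative transformation is conservative \cite[Corollary 1.1.4]{Aa}.
\end{proof}

\section{Infinite ergodic index with $T\times T^{-1}$ not ergodic}\label{S:berg}

In this section we answer Bergelson's question. Only the height sets change. At stage $k$ put $p=2^k$ and $N=4(k+1)^2p$. Let $S\subset\{-1,0,1\}^N$ be the set of vectors with exactly one entry $1$ and exactly $p$ entries $-1$. For $u\in\Z^N$ define
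\[
f(u)=\sum_{j\text{ odd}}\max(u_j,0),\qquad \eta(u)=h_k\sum_{j=1}^N5^ju_j+f(u).
\]
If $u,u'\in\{-2,\dots,2\}^N$ are distinct and $f(u),f(u')\le2$, then the uniqueness of base $5$ expansions gives
\begin{equation}\label{E:eta}
|\eta(u)-\eta(u')|\ge5h_k-2\ge2h_k.
\end{equation}
Thus $\eta$ is injective on $S$, and we may take as height set the $2h_k$-separated set
\begin{equation}\label{E:H}
H_k=\eta(S)-\min\eta(S).
\end{equation}
We identify $H_k$ with $S$. The translation in \eqref{E:H} affects neither matchability nor the separation of sums.

\begin{lemma}\label{L:matrix}
For each $d\ge2$, the height sets \eqref{E:H} admit matchable sets $W_k\subset H_k^d$ with $\liminf_k\P(W_k)\ge1/2$.
\end{lemma}

\begin{proof}
Regard an element of $S^d$ as a $d\times N$ matrix, and consider the column vectors
\[
\alpha=(1,0,\dots,0)^{\top},\qquad\beta=(0,-1,\dots,-1)^{\top}.
\]
Suppose that a matrix has $\alpha$ in position $i$ and $\beta$ in position $j$, with $i-j$ odd. Exchange them. Every row stays in $S$, and since $\alpha-\beta=(1,\dots,1)^{\top}$, every row loses $1$ in position $i$ and gains $1$ in position $j$. The value of $f$ changes by $\pm1$ on the first row and is unchanged on the others. So the corresponding element of $H_k^d$ changes by $(t\pm1,t,\dots,t)$, where $t=h_k(5^j-5^i)$.

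Let $J$ be the set of positions in which a matrix has $\alpha$ or $\beta$. Make the $l$th odd element of $J$ and the $l$th even element of $J$ partners, whenever both exist. Let $W_k$ consist of the matrices in which $\alpha$ occurs, necessarily once, in a position that has a partner. Exchanging $\alpha$ with the $\beta$ in the partner position does not change $J$. It is therefore an involution of $W_k$, and $W_k$ is matchable.

Let $\Omega_k$ be the event that both $\alpha$ and $\beta$ occur. Both $\P$ and $\Omega_k$ are invariant under permutations of the $N$ positions. Condition on $\Omega_k$ and on $J$, and let $J$ have $s_0$ even and $s_1$ odd elements, with $s=s_0+s_1\ge2$. The position of $\alpha$ is uniform in $J$, so it has a partner with probability
\[
\frac{2\min(s_0,s_1)}{s}\ge\frac{2s_0s_1}{s(s-1)}.
\]
The right side is the probability that a uniformly chosen two-element subset of $J$ has one element of each parity. After averaging over $J$, this subset is uniform among the two-element subsets of $\{1,\dots,N\}$, so the probability becomes $N/(2(N-1))$. Hence $\P(W_k)\ge\frac12\P(\Omega_k)$.

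It remains to show that $\P(\Omega_k)\to1$. A given entry is $0$ with probability $\theta=1-(p+1)/N$, which tends to $1$. So $\alpha$ occurs with probability $\theta^{d-1}\to1$. The number $Y$ of occurrences of $\beta$ has mean
\[
\lambda=N\theta\Big(\frac pN\Big)^{d-1}=\frac{\theta\,2^k}{(4(k+1)^2)^{d-2}}\longrightarrow\infty.
\]
If a value appears $w$ times in each vector of $S$, then two given entries of a row both take that value with probability $w(w-1)/(N(N-1))\le(w/N)^2$. Since the rows are independent, the occurrences of $\beta$ in two different positions have nonpositive covariance. Thus the variance of $Y$ is at most $\lambda$, and Chebyshev's inequality gives $\P(Y=0)\le1/\lambda\to0$.
\end{proof}

\begin{theorem}\label{T:berg}
Let $T$ be the rank-one transformation with the height sets \eqref{E:H}. Then $\mu(X)=\infty$, $T$ has infinite ergodic index, and $T\times T^{-1}$ is not ergodic.
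\end{theorem}

\begin{proof}
The measure is infinite by \eqref{E:infinite}. By Lemma~\ref{L:matrix} and Proposition~\ref{P:erg}, $T^{(d)}$ is ergodic for every $d\ge2$, and hence also for $d=1$.

Let $G_k$ be the set of pairs $(u,v)\in S^2$ with $u_jv_j\ne-1$ for all $j$. The entry $1$ of $u$ shares its position with an entry $-1$ of $v$ with probability $p/N$, and likewise with $u$ and $v$ exchanged. So
\[
\P(G_k)\ge1-\frac{2p}N=1-\frac1{2(k+1)^2},
\]
and $\prod_k\P(G_k)>0$. For $(u,v)\in G_k$ no entries cancel in $u+v$, so $f(u+v)=f(u)+f(v)\le2$ and $\eta(u)+\eta(v)=\eta(u+v)$. By \eqref{E:eta} these sums form a $2h_k$-separated set, and Proposition~\ref{P:nonerg} shows that $T\times T^{-1}$ is not ergodic.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Aa}
J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., Providence, RI, 1997.

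\bibitem{AFS}
T.~Adams, N.~Friedman and C.~E.~Silva, \emph{Rank-one power weakly mixing non-singular transformations}, Ergodic Theory Dynam. Systems 21 (2001), 1321--1332.

\bibitem{AS}
T.~M.~Adams and C.~E.~Silva, \emph{On infinite transformations with maximal control of ergodic two-fold product powers}, Israel J. Math. 209 (2015); arXiv:1402.1818.

\bibitem{CFK}
J.~Clancy, R.~Friedberg, I.~Kasmalkar, I.~Loh, T.~P\u{a}durariu, C.~E.~Silva and S.~Vasudevan, \emph{Ergodicity and conservativity of products of infinite transformations and their inverses}, Colloq. Math. 143 (2016); arXiv:1408.2445.

\bibitem{Da08}
A.~I.~Danilenko, \emph{$(C,F)$-actions in ergodic theory}, in: Geometry and dynamics of groups and spaces, Progr. Math. 265, Birkh\"auser, Basel, 2008, 325--351.

\bibitem{Da16}
A.~I.~Danilenko, \emph{Finite ergodic index and asymmetry for infinite measure preserving actions}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1412.4257.

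\bibitem{KP}
S.~Kakutani and W.~Parry, \emph{Infinite measure preserving transformations with ``mixing''}, Bull. Amer. Math. Soc. 69 (1963), 752--756.

\bibitem{LSA}
I.~Loh, C.~E.~Silva and B.~Athiwaratkun, \emph{Infinite symmetric ergodic index and related examples in infinite measure}, arXiv:1702.01455.

\bibitem{Sch}
K.~Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan Lectures in Math. 1, Macmillan, Delhi, 1977.

\end{thebibliography}

\end{document}
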